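\documentclass[11pt]{article}
\usepackage[height=22cm,width=16cm,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\begin{document}

\title{Positive topological entropy for magnetic bumps\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charged particle moves in $\bR^d$, $d\ge2$, among $n\ge3$ smooth magnetic bumps, placed so that no line meets the convex hulls of three of them. Each bump is an arbitrary non-zero compactly supported field. We prove that, at almost every energy below the Ma\~n\'e critical values of the bumps, every periodic itinerary is followed by a closed orbit and the topological entropy is positive. A weak background field is allowed, so the result applies to the field of distant coils in $\bR^3$. At low energies we bound the entropy from below by that of an open billiard.
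\end{abstract}

\section{Introduction and results}

A magnetic field on $\bR^d$, $d\ge 2$, is a smooth closed two-form $B=dA$. We identify the potential $A$ with a vector field and $B$ with the matrix $(\partial_jA_l-\partial_lA_j)_{j,l}$. With mass and charge normalized to one, a particle obeys the equation
\begin{equation}\label{eq:newton}
\ddot q=B(q)\dot q ,
\end{equation}
whose Lagrangian is $\frac12|\dot q|^2+\sprod{A(q)}{\dot q}$. The speed $v=|\dot q|$ and the energy $E=v^2/2$ are conserved, and we use both as parameters. The strength of the field on a compact convex set $K$ will be measured by
\begin{equation}\label{eq:mane}
v^\circ(K):=\sup\Big\{\frac{1}{\len\sigma}\Big|\int_\sigma A\Big| \;:\; \sigma \text{ a non-constant closed polygon in }K\Big\}.
\end{equation}
This number is positive unless $B$ vanishes in the interior of $K$. If $\supp B\subset K$, then $v^\circ(K)^2/2$ is Ma\~n\'e's critical value of $B$, because the nearest point projection onto $K$ preserves the flux through a loop and does not increase its length.

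Knauf, Schulz and Siburg \cite{KSS} obtained symbolic dynamics and positive topological entropy for planar fields made of rotationally symmetric bumps. They asked what a higher-dimensional analogue could be. We give an answer in all dimensions, with no hypothesis on the form of the field inside a bump.

\medskip\noindent
\emph{Let $B=B_1+\dots+B_n$, $n\ge3$, where the $B_k$ are non-zero magnetic fields supported in compact convex sets $K_k\subset\bR^d$, and no line meets three of these sets. Then for almost every speed $v<\min_k v^\circ(K_k)$ there are closed orbits visiting the bumps in every periodic order without immediate repetitions, and the flow has a compact invariant set of positive topological entropy.}
\medskip

This is contained in Theorem~\ref{thm:entropy}, which also produces aperiodic itineraries and allows a weak field between the bumps. It follows that three or more sources with decaying potentials, such as coils in $\bR^3$, generate chaos when they are far apart and not collinear. So does a single small bump on a flat torus (Corollary~\ref{cor:appl}).

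The estimate $\htop\ge c\sqrt E$ of \cite{KSS} remains true in the integrated form
\[
\int_0^E\frac{dE'}{\htop(E')}\le C\sqrt E\qquad\text{for small }E.
\]
If the convex hulls of the supports are strictly convex, then $\htop(E)/\sqrt{2E}$ is asymptotically at least the entropy of the billiard outside these hulls, as $E\to0$ in a set of density one (Theorem~\ref{thm:low}). This lower bound depends on the supports alone.

For potentials, Knauf \cite{Kn} and Knauf and Krapf \cite{KK} construct symbolic dynamics in any dimension under the same condition on lines. Each of their bumps has to be non-trapping, with a scattering map of non-zero degree. That approach is not available for smooth magnetic fields. The energy surface is $\bR^d\times S^{d-1}$, and the homotopy in the proof of \cite[Thm.~3.1]{KK} shows that the degree is zero whenever it is defined. Other related results are the following.
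\begin{itemize}
\item The planar theory is continued in the thesis \cite{Sch}. Knauf and Seri \cite{KS} give a complete coding for strong fields that are constant on convex planar domains and zero elsewhere.
\item Miranda \cite{Mi} obtains positive entropy on closed surfaces by perturbing the field. In higher dimensions there are results on special systems, such as positive entropy on certain nilmanifolds \cite{Ep} and Arnold diffusion in ABC fields \cite{LP}.
\item For exact fields on closed manifolds, Contreras \cite{Co} finds a closed orbit at almost every energy below Ma\~n\'e's value. On surfaces there are infinitely many \cite{AMMP}. Assenza, Benedetti and Macarini \cite{ABM} find a short closed orbit at every sufficiently low energy.
\item Flows of steep potentials approximate billiards in any dimension \cite{RRT}, under regularity assumptions on the wall. Our bumps need not have a regular boundary layer.
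\end{itemize}
We know of no earlier theorem on the entropy of multi-bump magnetic fields for $d\ge3$.

The proof is variational. To an itinerary of period $N$ we attach a functional of $N$ paths, each of which feels only one bump, and of $N$ directions of flight. All its critical points are orbits with the given itinerary. Loops of negative action give it a minimax value of size $O(N)$, and the derivative of this value with respect to the speed bounds the length of an orbit. Averaging over itineraries then yields entropy.

Several ingredients are borrowed. Differentiating a minimax value is Struwe's monotonicity argument \cite{St}, which was applied to the free-period action in \cite{Co}; see also \cite{Ab}. Inserting many copies of a negative loop is the Novikov--Taimanov principle of throwing out cycles \cite{Ta}. Broken orbits with momentum variables go back to Chaperon \cite{Ch}, and products of mountain passes are familiar from multi-bump homoclinics \cite{Se}. Minimax methods for scattering by point centres appear in \cite{BBD}.

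Section~\ref{sec:single} deals with one bump. Section~\ref{sec:symb} contains the precise statements and their proofs, and Section~\ref{sec:concl} lists what remains open.

\section{Dynamics near a single bump}\label{sec:single}

Fix numbers $R_0\ge 2r>0$, and put
\[
\alpha:=\frac{r}{2R_0},\qquad R:=\frac{10R_0}{\alpha},\qquad P(q):=(|q|-R)_+^2 .
\]
We write $D(\rho)$ for the closed ball of radius $\rho$ about the origin. The data of this section are:
\begin{itemize}
\item a hyperplane $H=\{f=0\}$ meeting $D(R_0)$, where $f(q)=\sprod uq-{\rm const}$ and $|u|=1$;
\item a compact convex set $K\subset D(R_0)\cap\{f\le-2r\}$, and a magnetic field $B_K$ supported in $K$;
\item a speed $v>0$, and a smooth potential $A_0$ supported in $D(R_0)$ with $\norm{A_0}_{C^3}\le\delta v$.
\end{itemize}
Solutions of \eqref{eq:newton} for $B_0:=dA_0$ are called \emph{background orbits}. The constants in $O(\cdot)$ depend only on $d,r,R_0$, and $\delta$ is assumed small in terms of $d,r,R_0$. Neither depends on $B_K$. For $A_0=0$ the next two lemmas are trivial.

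\begin{lem}\label{lem:straight}
A background arc of positive duration and speed at least $v$ has distinct endpoints $p,p'$. Its unit tangent is everywhere $\frac{p'-p}{|p'-p|}+O(\delta)$, and it stays within $O(\delta)|p'-p|$ of the segment $[p,p']$.
\end{lem}

\begin{proof}
The curvature is $O(\delta)$ in $D(R_0)$ and zero outside. Hence the orbit leaves this ball after a length of at most $3R_0$, and it does not return. Its unit tangent therefore varies by $O(\delta)$ in total. Integration gives the assertions.
\end{proof}

We shall need the plane waves of the background field. Below, $\nabla$ is the gradient in $q$, and $\partial_\theta$ is the gradient on $S^{d-1}$.

\begin{lem}\label{lem:wave}
There is a function $W_v(q,\theta)$, smooth in $v$ and $(q,\theta)\in\bR^d\times S^{d-1}$, with these properties.
\begin{enumerate}
\item The difference $W_v-v\sprod\theta q$ is $O(\delta v)$ in $C^2(\bR^d\times S^{d-1})$. It vanishes for $|q|\ge R+2$, and it vanishes identically if $A_0=0$.
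\item On $D(R+1)$ the vector field $X_\theta:=\nabla W_v(\cdot,\theta)-A_0$ has length $v$, its integral curves are background orbits, and $\partial_\theta W_v(\cdot,\theta)$ is constant along them.
\item The map $q\mapsto\big(\partial_\theta W_v(q,\theta),\sprod\theta q\big)$ is injective.
\end{enumerate}
In particular $X_\theta=v\theta+O(\delta v)$ on $\bR^d$.
\end{lem}

\begin{proof}
We use the method of characteristics for the Hamiltonian $\frac12|p-A_0(q)/v|^2$. For $y\perp\theta$ let $(q,p)(y,s)$ be the solution which equals $(y+s\theta,\theta)$ for $s\le-R_0$. These solutions sweep out a Lagrangian manifold of energy $\frac12$. The Hamiltonian vector field is $O(\delta)$-close to the free one in $C^2$. So, on bounded sets, $(q,p)$ is $O(\delta)$-close to $(y+s\theta,\theta)$ in $C^2$ as a function of $(y,s,\theta)$.

Over $D(R+2)$ we thus obtain the graph of $\nabla Z(\cdot,\theta)$, where $Z-\sprod\theta q$ is $O(\delta)$ in $C^2$ and vanishes for $\sprod\theta q\le-R_0$. Take a cutoff $\zeta$ supported in $D(R+2)$ and equal to $1$ near $D(R+1)$, and set
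\[
W_v:=v\sprod\theta q+v\zeta(q)\big(Z-\sprod\theta q\big).
\]
This gives 1 and the first two claims of 2. Differentiating $|X_\theta|^2=v^2$ in $\theta$ gives the third. Finally, $q\mapsto \partial_\theta W_v/v+\sprod\theta q\theta$ differs from the identity by a map with Lipschitz constant $O(\delta)$, which proves 3.
\end{proof}

The following boundary value problem will arise from our functional. Its solutions must enter the bump and be turned around there.

\begin{prop}\label{prop:reflect}
Let $\theta^\pm$ be unit vectors with
\begin{equation}\label{eq:cone}
\sprod u{\theta^-}\le-2\alpha,\qquad \sprod u{\theta^+}\ge2\alpha .
\end{equation}
Let $\gamma:[0,T]\to\bR^d$, $T>0$, be an orbit of $B_K+B_0$ with speed $\tilde v\ge v$ and endpoints $y=\gamma(0)$, $z=\gamma(T)$ in $H$. Assume that
\begin{equation}\label{eq:bc}
\dot\gamma(0)-X_{\theta^-}(y)-v\nabla P(y)\quad\text{and}\quad
\dot\gamma(T)-X_{\theta^+}(z)+v\nabla P(z)\quad\text{are normal to }H .
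\end{equation}
Then the following hold.
\begin{enumerate}
\item The arc $\gamma$ meets $K$. Between its first point $p^-$ and its last point $p^+$ in $K$, it stays within $O(\delta)$ of $K$.
\item We have $|y|,|z|<R$ and $T\,\norm{B_K+B_0}_\infty\ge2\alpha$.
\item If $\tilde v=v$, the arcs from $y$ to $p^-$ and from $p^+$ to $z$ lie in $D(R+1)$ and are integral curves of $X_{\theta^-}$ and $X_{\theta^+}$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
The components of $\theta^\pm$ along $H$ have length at most $\sqrt{1-4\alpha^2}\le1-2\alpha^2$. Let $b\in H\setminus\{y\}$ satisfy $P(b)\le P(y)$. Convexity of $P$ gives $\sprod{\nabla P(y)}{b-y}\le0$, so \eqref{eq:bc} implies
\begin{equation}\label{eq:angle}
\Big\langle\frac{\dot\gamma(0)}{\tilde v},\frac{b-y}{|b-y|}\Big\rangle\le1-2\alpha^2+O(\delta).
\end{equation}
The same bound holds for $\big\langle\dot\gamma(T)/\tilde v,\frac{z-b}{|z-b|}\big\rangle$ if $b\in H\setminus\{z\}$ and $P(b)\le P(z)$.

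Suppose that $\gamma$ misses $K$. Then it is a background arc. We can apply either the first bound with $b=z$ or the second with $b=y$, and both contradict Lemma~\ref{lem:straight}. So $\gamma$ meets $K$. Each excursion from $K$ between $p^-$ and $p^+$ is a background arc with endpoints in the convex set $K$. This proves 1.

Suppose that $|y|\ge R$, and take $b\in H\cap D(R_0)$. The unit vectors pointing from $y$ to $b$ and to $p^-$ differ by at most $4R_0/(R-R_0)<\alpha$. By Lemma~\ref{lem:straight}, the left side of \eqref{eq:angle} is then at least $1-\alpha^2/2-O(\delta)$, a contradiction. Hence $|y|<R$, and likewise $|z|<R$.

The terms $\nabla P$ in \eqref{eq:bc} therefore vanish. The unit tangents at $y$ and $z$ have components along $H$ of length at most $\sqrt{1-4\alpha^2}+O(\delta)$, so their $u$-components have modulus at least $\alpha$. Since $f(p^\pm)\le-2r$, Lemma~\ref{lem:straight} shows that the first is negative and the second positive. The unit tangent turns at a rate of at most $\norm{B_K+B_0}_\infty$, and 2 follows.

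If $\tilde v=v$, the vectors $\dot\gamma(0)$ and $X_{\theta^-}(y)$ have the same length, the same component along $H$, and negative $u$-components. So they are equal. The arc from $y$ to $p^-$ lies in the interior of $D(R+1)$ by Lemma~\ref{lem:straight}, and uniqueness of background orbits gives the claim for it. The other arc is treated in the same way.
\end{proof}

Next we construct comparison paths. The potential
\[
A_K(q):=-\int_0^\infty(\iota_uB_K)(q+tu)\,dt
\]
satisfies $dA_K=B_K$, because $d\iota_uB_K$ is the derivative of $B_K$ in the direction $u$. It is bounded together with all its derivatives, and it vanishes on $\{f>-2r\}$. For a path $x$ from $y$ to $z$ we define the \emph{flux} and the \emph{cost} by
\[
\Phi(x):=\int_x(A_K+A_0),\qquad
\mathcal C(x,\theta^-,\theta^+):=v\len x+\Phi(x)+W_v(y,\theta^-)-W_v(z,\theta^+).
\]
Polygons are parametrized on $[0,1]$ with constant speed. By dominated convergence they depend continuously, in $H^1$, on their vertices, even when edges degenerate.

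\begin{lem}\label{lem:test}
Let $v<v^\circ(K)$, computed for the field $B_K+B_0$.
\begin{enumerate}
\item There is a continuous family of polygons $x(\theta^-,\theta^+,s)$, for $s\ge0$ and $\theta^\pm$ as in \eqref{eq:cone}, with endpoints in $H\cap D(R)$. For $s=0$ they are constant paths. Their cost is bounded above, and both flux and cost tend to $-\infty$ as $s\to\infty$, uniformly in $\theta^\pm$.
\item Let $A_0=0$, let $K$ be strictly convex, and let $\partial K$ lie within distance $\Delta$ of $\supp B_K$. Given $\eps>0$, for all sufficiently small $v$ such a family can be chosen with
\[
\mathcal C\le v\Big(\min_{q\in K}\sprod{\theta^--\theta^+}{q}+2(d+1)\Delta+\eps\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For a point $b$ and a closed polygon $\sigma$ based at $b'$, we define a loop $\mathcal L(b,\sigma,s)$ based at $b$. For $s\le1$ it runs from $b$ to $b+s(b'-b)$ and back. For $s=1+m+t$, with an integer $m\ge0$ and $0\le t<1$, it runs from $b$ to $b'$, then $m$ times around $\sigma$, then once around $b'+t(\sigma-b')$, and back to $b$. The segment traversed in both directions contributes no flux.

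For 1, use \eqref{eq:mane} to choose $\sigma\subset K$ with $v\len\sigma+\Phi(\sigma)<0$. Then take $\mathcal L(b,\sigma,s)$ with a fixed $b\in H\cap D(R_0)$.

For 2, put $\xi:=\theta^+-\theta^-$, so that $\sprod\xi u>0$ and $\pm\sprod\xi{\theta^\pm}>0$. Let $b\in\partial K$ be the point of $K$ where $\sprod\xi\cdot$ is maximal. By strict convexity it is unique and depends continuously on $\xi$. For $c$ on the segment from $b$ to $H$ in the direction $u$, consider the polygon that runs from $H$ to $c$ with direction $\theta^-$ and returns to $H$ with direction $\theta^+$. Its endpoints have norm at most $3R_0+R_0/\alpha\le R$. It lies in the half-space $\sprod\xi q\ge\sprod\xi b$, where $A_K=0$. Its cost is therefore
\[
-v\sprod\xi c\le-v\sprod\xi b=v\min_{q\in K}\sprod{\theta^--\theta^+}q .
\]
As $s$ runs from $0$ to $1$, we move $c$ linearly from $H$ to $b$.

To continue, put $\eps':=\eps/(5d+5)$. Cover $\partial K$ by finitely many non-empty relatively open sets $O_j$ of diameter less than $\eps'$, no point lying in more than $d+1$ of them. Choose continuous $\zeta_j:\partial K\to[0,1]$ supported in $O_j$, with $\max_j\zeta_j\equiv1$. Near a point where $B_K\ne0$ there are arbitrarily small oriented triangles on which $B_K$ is negative. Let $\sigma_j$ be the boundary of such a triangle, with length at most $\eps'$ and base point within $\Delta+2\eps'$ of all points of $O_j$. Require $v$ to be so small that $v\len\sigma_j+\Phi(\sigma_j)<0$ for all $j$.

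For $s\ge1$, insert the loops $\mathcal L\big(b,\sigma_j,(s-1)\zeta_j(b)\big)$ at the corner $b$, in the order of their indices. At most $d+1$ of them are non-constant. Full turns around $\sigma_j$ lower the cost, and the shrunken copies of $\sigma_j$ have non-positive flux. So each loop adds at most $v(2\Delta+5\eps')$ to the cost and does not increase the flux. Since $\zeta_j(b)=1$ for some $j$, flux and cost tend to $-\infty$ uniformly.
\end{proof}

\section{Symbolic dynamics}\label{sec:symb}

\begin{defin}
Non-empty compact convex sets $K_1,\dots,K_n\subset\bR^d$, $n\ge3$, are {\bf in general position} if $K_k\cap\conv(K_j\cup K_l)=\emptyset$ whenever $k\notin\{j,l\}$. Equivalently, no line meets three of them.
\end{defin}

This is Ikawa's no-eclipse condition \cite{Ik}. Fix such sets and a bounded open set $U$ containing all the \emph{corridors} $\conv(K_k\cup K_l)$. Fix also $r>0$ with $\dist\big(K_k,\conv(K_j\cup K_l)\big)\ge4r$ for $k\notin\{j,l\}$. We consider magnetic fields on $\bR^d$ such that
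\begin{equation}\label{eq:field}
B=dA_0+B_1+\dots+B_n\quad\text{on }U,
\end{equation}
where $A_0$ is smooth and each $B_k$ is a magnetic field supported in $K_k$. Outside $U$ the field is arbitrary. Put $v^\circ:=\min_kv^\circ(K_k)$.

Let $\Lambda_E$ be the compact invariant set of phase points of energy $E$ whose orbits remain in $\overline U$. Let $\htop(E)$ be the topological entropy of the flow on $\Lambda_E$. It is a Borel function of $E$, since the maximal cardinalities of separated sets (defined by non-strict inequalities) are upper semicontinuous in $E$.

Our symbol space is
\[
S:=\big\{(k_i)\in\{1,\dots,n\}^\bZ: k_i\ne k_{i+1}\text{ for all }i\big\}.
\]
An orbit in $\Lambda_E$ has the \emph{itinerary} $(k_i)\in S$ if there are times $t_{i-1}<t_i$, $i\in\bZ$, such that during $[t_{i-1},t_i]$ it meets $K_{k_i}$ and keeps distance at least $r$ from all other $K_l$. This forces $t_i-t_{i-1}\ge r/v$.

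A \emph{cyclic word} $w=(k_1,\dots,k_N)$ is a word whose periodic extension lies in $S$. There are $(n-1)^N+(-1)^N(n-1)$ cyclic words with $N$ letters. A closed orbit \emph{realizes} $w$ if it has this periodic itinerary, with $t_{i+N}-t_i$ equal to one and the same period of the orbit for all $i$. Let $\lambda_w(v)\in[rN,\infty]$ be the infimum of the lengths $v(t_N-t_0)$ of the closed orbits of speed $v$ that realize $w$. All conditions involved are closed. Hence $\lambda_w$ is lower semicontinuous, and the infimum is attained when it is finite. Finally, put
\[
\ell(w):=\min\Big\{\sum_{i\in\bZ/N}|b_{i+1}-b_i| : b_i\in K_{k_i}\Big\}.
\]
Then $4rN\le\ell(w)\le N\operatorname{diam}U$ and $\ell(w)\le\lambda_w(v)$.

All our results rest on the following estimate.

\begin{thm}\label{thm:main}
There is $\delta>0$, depending only on $K_1,\dots,K_n$, $U$ and $r$, such that the following holds for every field \eqref{eq:field}. Put $v_*:=\norm{A_0}_{C^3(U)}/\delta$.
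\begin{enumerate}
\item If $v_*<v_0<v_1<v^\circ$, there is a constant $C$ such that
\[
\int_{v_0}^{v_1}\lambda_w(v)\,dv\le CN
\]
for all $N$ and all cyclic words $w$ with $N$ letters.
\item Let $A_0=0$ and $B_k\neq0$ for all $k$. Assume that each $K_k$ is strictly convex and that $\partial K_k$ lies within distance $\Delta$ of $\supp B_k$. Given $\eps>0$, for all sufficiently small $v_1$ and all $w$,
\[
\int_0^{v_1}\lambda_w(v)\,dv\le v_1\Big(\ell(w)+\big(2(d+1)\Delta+\eps\big)N\Big).
\]
\end{enumerate}
\end{thm}

We draw the consequences before giving the proof. Note that $v_*=0$ if $A_0=0$.

\begin{thm}\label{thm:entropy}
For almost every speed $v\in(v_*,v^\circ)$, with $E=v^2/2$:
\begin{enumerate}
\item every cyclic word is realized by a closed orbit in $\Lambda_E$;
\item $\htop(E)>0$;
\item the number $\mathcal N(T)$ of geometrically distinct closed orbits in $\Lambda_E$ of period at most $T$ satisfies $\limsup_{T\to\infty}T^{-1}\log\mathcal N(T)>0$.
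\end{enumerate}
Moreover, let $\mu$ be any shift-invariant probability measure on $S$. Then for almost every $v\in(v_*,v^\circ)$, $\mu$-almost every sequence is the itinerary of an orbit in $\Lambda_E$.
\end{thm}

\begin{proof}
There are countably many words, so 1 follows from Theorem~\ref{thm:main}. Put
\[
g(v):=\limsup_{L\to\infty}\frac1L\log^+\#\{w:\lambda_w(v)\le L\}.
\]
We claim that
\begin{equation}\label{eq:hg}
\htop(E)\ge v\,g(v).
\end{equation}
A word with $\lambda_w(v)\le L$ has at most $L/r$ letters. So a proportion at least $r/L$ of these words have a common number $N$ of letters. Let $q,q'$ be orbits of length at most $L$ realizing two such words $w,w'$, with $t_0=t'_0=0$ and, say, $t_N\le t_N'$. Suppose that $|q-q'|<r$ on $[0,L/v]$. Choose $s_i\in[t_{i-1},t_i]$ with $q(s_i)\in K_{k_i}$, and let $m(i)\in\{1,\dots,N\}$ be minimal with $s_i\le t'_{m(i)}$. Then $k'_{m(i)}=k_i$. The map $m$ is non-decreasing, and it is strictly increasing because $k_i\ne k_{i+1}$. Hence $m(i)=i$ and $w=w'$. Different words thus give $(L/v,r)$-separated points of $\Lambda_E$, which proves \eqref{eq:hg}.

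A closed orbit determines its itinerary up to a shift, so it accounts for at most $(L/r)^2$ of the words counted. The growth rate in 3 is therefore also at least $v\,g(v)$.

We estimate $g$ by averaging. Let $\mathcal W_j$ be finite sets of cyclic words and let $L_j\to\infty$, with $L_j^{-1}\log\#\mathcal W_j\to h>0$. Put
\[
\bar\lambda(v):=\liminf_{j\to\infty}\frac1{\#\mathcal W_j}\sum_{w\in\mathcal W_j}\frac{\lambda_w(v)}{L_j}.
\]
Let $\bar\lambda(v)<a<a'$. By Markov's inequality, for infinitely many $j$ a proportion at least $1-a/a'$ of the words in $\mathcal W_j$ satisfy $\lambda_w(v)\le a'L_j$. Therefore
\begin{equation}\label{eq:avg}
g(v)\ge h/\bar\lambda(v).
\end{equation}
Now let $\mathcal W_j$ consist of all cyclic words with $j$ letters, and let $L_j=j$. Then $h=\log(n-1)$, and Fatou's lemma gives
\begin{equation}\label{eq:harm}
\int_{v_0}^{v_1}\frac{dv}{g(v)}\le\frac{C}{\log(n-1)} .
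\end{equation}
So $g>0$ almost everywhere, and 2 and 3 follow.

For the last statement we use that periodic orbit measures are weakly dense among the invariant probability measures of a mixing subshift of finite type \cite{Si}. Choose cyclic words $w_j$, with $N_j$ letters, whose measures converge to $\mu$. By Fatou's lemma, for almost every $v$ the ratios $\lambda_{w_j}(v)/N_j$ are bounded along a subsequence. Record a shortest orbit realizing $w_j$ as the periodic sequence of triples $(k_i,\xi_i,\tau_i)$, where $\xi_i$ is the phase point at time $t_{i-1}$ and $\tau_i=t_i-t_{i-1}$. This gives shift-invariant probability measures on the compact space $\big(\{1,\dots,n\}\times\Lambda_E\times[0,\infty]\big)^\bZ$, for which $\tau_0$ has bounded mean along the subsequence.

A weak limit $\nu$ projects to $\mu$, and $\nu$-almost surely all $\tau_i$ are finite. Consider the following condition: either $\tau_i=\infty$, or the orbit of $\xi_i$ reaches $\xi_{i+1}$ at time $\tau_i$, having met $K_{k_i}$ and kept distance at least $r$ from the other sets. It is closed, so it holds $\nu$-almost surely for all $i$. Then the orbit of $\xi_0$ has the itinerary $(k_i)$.
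\end{proof}

To describe low energies, put
\[
h_K:=\limsup_{L\to\infty}\frac1L\log\#\{w:\ell(w)\le L\}\in(0,\infty).
\]
If the $K_k$ have smooth boundaries of positive curvature, then $\ell(w)$ is the length of the periodic billiard trajectory with code $w$, and $h_K$ is the entropy of the unit speed billiard flow outside the $K_k$; see \cite{Ik,Mo}. We use only the definition.

\begin{thm}\label{thm:low}
Let $A_0=0$ and $B_k\ne0$ for all $k$.
\begin{enumerate}
\item There is $C>0$ such that $\int_0^E dE'/\htop(E')\le C\sqrt E$ for all small $E$.
\item Assume that $K_k=\conv\supp B_k$ and that these sets are strictly convex. Then for every $\eta>0$ the set of energies with
\[
\htop(E)\ge(1-\eta)\,h_K\sqrt{2E}
\]
has Lebesgue density one at $E=0^+$.
\end{enumerate}
\end{thm}

\begin{proof}
For 1, enlarge the $K_k$ slightly to strictly convex sets in general position whose corridors lie in $U$. This does not change $\Lambda_E$. By part 2 of Theorem~\ref{thm:main}, \eqref{eq:harm} holds with $v_0=0$ and a constant proportional to $v_1$. By \eqref{eq:hg} we have $dE/\htop(E)\le dv/g(v)$, and 1 follows.

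In 2, every point of $\partial K_k$ is extreme and so belongs to $\supp B_k$. Thus $\Delta=0$. Choose $L_j$ along which the upper limit $h_K$ is attained, and let $\mathcal W_j=\{w:\ell(w)\le L_j\}$. Let $m(v)$ be the lower limit of the averages of $\lambda_w(v)/\ell(w)$ over $\mathcal W_j$. Then $m\ge1$ and $m\ge\bar\lambda$, so $\htop(E)\ge vh_K/m(v)$ by \eqref{eq:hg} and \eqref{eq:avg}. Since $N\le\ell(w)/(4r)$, Theorem~\ref{thm:main} and Fatou's lemma give $\int_0^{v_1}(m-1)\,dv=o(v_1)$. Hence $\{v:m(v)>1+\eta\}$ has density zero at $0$, and so does the corresponding set of energies.
\end{proof}

\begin{cor}\label{cor:appl}
In each of the following cases the flow has a compact invariant set of positive topological entropy for almost every speed in the stated interval.
\begin{enumerate}
\item The field has the potential $\sum_{k=1}^nA^{(k)}(q-Lq_k)$, where the points $q_k\in\bR^d$ are distinct and not all on one line, each $A^{(k)}$ is smooth with $dA^{(k)}\ne0$, and
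\[
|q|^{|m|}\,\partial^mA^{(k)}(q)\to0\qquad(|q|\to\infty,\ |m|\le3).
\]
The interval is $(v_0,v_1)$, where $0<v_0<v_1$ and $v_1^2/2$ is below the Ma\~n\'e critical values of all $dA^{(k)}$. The number $L$ is sufficiently large in terms of these data.
\item The field lives on the flat torus $\bR^d/\bZ^d$, is not zero, and is supported in a ball $K$ of radius less than $1/\sqrt8$. The interval is $(0,v^\circ(K))$.
\end{enumerate}
\end{cor}

The first case includes the Biot--Savart fields of arbitrary non-zero smooth stationary currents with compact support in $\bR^3$.

\begin{proof}
1. Let $q_1,q_2,q_3$ span a non-degenerate triangle of least area. It contains no further $q_k$. Take small balls $K_1,K_2,K_3$ about its vertices, and a neighbourhood $U$ of the corridors whose closure contains no further $q_k$. Dividing space and time by $L$ preserves speeds and turns the potentials into $\tilde A^{(k)}(q)=A^{(k)}(L(q-q_k))$.

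For $k\le3$ let $\zeta_k$ be a cutoff supported in $K_k$ and equal to $1$ near $q_k$, and put $\zeta_k=0$ for $k>3$. Then \eqref{eq:field} holds with the three bumps $B_k=d(\zeta_k\tilde A^{(k)})$ and with $A_0=\sum_k(1-\zeta_k)\tilde A^{(k)}$. The decay assumption gives $\norm{A_0}_{C^3(U)}\to0$ as $L\to\infty$. Since $\delta$ does not depend on the bumps, $v_*<v_0$ for large $L$. Rescaling a fixed polygon whose ratio in \eqref{eq:mane} for $A^{(k)}$ exceeds $v_1$ shows that also $v^\circ>v_1$ for large $L$. Now apply Theorem~\ref{thm:entropy}.

2. Lift the field to $\bR^d$. The balls $K$, $K+e_1$, $K+e_2$ are in general position, and their corridors meet no other translate of $K$. Apply Theorem~\ref{thm:entropy} with $A_0=0$. The projection of $\Lambda_E$ to the torus has fibres of bounded cardinality, so it preserves entropy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

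Choose $R_0$ with $U\subset D(R_0)$, and define $\alpha$, $R$, $P$ as in Section~\ref{sec:single}. The constants in $O(\delta)$ may now depend on the sets $K_k$ and $U$ as well. The orbits we construct stay within $O(\delta)$ of the corridors. After multiplying $A_0$ by a fixed cutoff which equals $1$ near the corridors, and changing $\delta$ by a constant factor, we may therefore assume that $\supp A_0\subset D(R_0)$ and that \eqref{eq:field} holds on $\bR^d$. Section~\ref{sec:single} then applies for all $v\in[v_0,v_1]$. Constants called $C$ may depend on the field and on $v_0,v_1$, but not on the word.

\paragraph{Hyperplanes and directions.}
For each triple $(j,k,l)$ with $k\notin\{j,l\}$, choose an affine function $f$ with unit gradient $u$ such that $f\le-2r$ on $K_k$ and $f\ge2r$ on $K_j\cup K_l$. A unit vector $\theta$ pointing from $K_k$ to $K_l$ satisfies $\sprod u\theta\ge4\alpha$ for every triple $(j,k,l)$, and $\sprod u\theta\le-4\alpha$ for every triple $(k,l,m)$.

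For $k\ne l$ let $e$ be the vector $u$ of the triple $(l,k,l)$. The set
\[
Q^0:=\{a\in e^\perp: e+a\in\bR_+(K_l-K_k)\}
\]
is compact and convex. Let $Q^t$ be its closed $t$-neighbourhood in $e^\perp$. Fix $\eta>0$ so small that the directions $(e+a)/|e+a|$, $a\in Q^{3\eta}$, satisfy the above inequalities with $2\alpha$ in place of $4\alpha$. Let $\vartheta$ be a smooth map from $e^\perp$ to this set of directions which equals $(e+a)/|e+a|$ on $Q^{2\eta}$ and is constant outside $Q^{3\eta}$. One obtains it by contracting $a$ towards a point of $Q^0$ with a cutoff. Put $Q:=Q^\eta$.

\paragraph{The functional.}
Fix a cyclic word $w=(k_i)_{i\in\bZ/N}$. Let $f_i$ and $H_i=\{f_i=0\}$ belong to the triple $(k_{i-1},k_i,k_{i+1})$, and let $e_i,Q_i,\vartheta_i$ belong to the pair $(k_i,k_{i+1})$. Let $\mathcal A_i$ be the potential $A_K+A_0$ of Section~\ref{sec:single} for the bump $B_{k_i}$ and the hyperplane $H_i$, and let $\Phi_i$ be its flux. Only finitely many such objects occur as $w$ varies.

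Fix $\beta>0$. Choose $\tau,\kappa,M>0$, independent of $w$, such that
\[
\tau\norm{B_k+B_0}_\infty<2\alpha,\qquad 2\kappa\tau\norm{\mathcal A_i}_\infty^2\le\beta^2,\qquad 2M\eta>v_1(2R+1)\norm{D\vartheta_i}_\infty
\]
for all $k$ and $i$. The function
\[
\chi(T):=\kappa-\kappa\sqrt{1+\big(\log^+(\tau/T)\big)^2}\qquad(T>0)
\]
vanishes for $T\ge\tau$, tends to $-\infty$ as $T\to0$, and satisfies
\begin{equation}\label{eq:chi}
0\le T\chi'(T)\le\kappa,\qquad -\kappa\tau/T\le\chi(T)\le0 .
\end{equation}

Let $\mathcal M$ be the affine Hilbert space of tuples $(x_i,\log T_i,a_i)_{i\in\bZ/N}$. Here $\log T_i\in\bR$, $a_i\in e_i^\perp$, and $x_i\in H^1([0,1],\bR^d)$ has endpoints $y_i=x_i(0)$ and $z_i=x_i(1)$ in $H_i$. Write $\theta_i:=\vartheta_i(a_i)$. The pair $(\theta_{i-1},\theta_i)$ always satisfies \eqref{eq:cone} for $H_i$. We define
\begin{align*}
F_v:=\sum_{i\in\bZ/N}\Big(&\frac{\norm{x_i'}_{L^2}^2}{2T_i}+\frac{v^2T_i}2+\Phi_i(x_i)+W_v(y_i,\theta_{i-1})-W_v(z_i,\theta_i)\\
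&+\chi(T_i)+vP(y_i)+vP(z_i)-M\dist(a_i,Q_i)^2\Big).
\end{align*}
This functional has a locally Lipschitz gradient. Put $G_v:=\partial_vF_v$. The first two $v$-derivatives of $W_v-v\sprod\theta q$ are bounded, and $P$ grows quadratically. Hence, for $v_0\le v\le v+\eps\le v_1$,
\begin{equation}\label{eq:G}
G_v\ge\sum_i\big(vT_i+|y_i|+|z_i|\big)-CN,\qquad F_{v+\eps}\ge F_v+\eps G_v-CN\eps^2 .
\end{equation}

The next lemma shows in particular that the auxiliary terms in the second line of $F_v$ create no spurious solutions.

\begin{lem}\label{lem:crit}
Every critical point of $F_v$ yields a closed orbit of speed $v$ which realizes $w$. Its length is at most $G_v+CN$, and it equals $G_v$ if $A_0=0$.
\end{lem}

\begin{proof}
Variation of $x_i$ shows that $\gamma_i(t):=x_i(t/T_i)$ is an orbit of $B_{k_i}+B_0$. Since $\mathcal A_i=A_0$ on $H_i$, it satisfies \eqref{eq:bc} with $\theta^-=\theta_{i-1}$ and $\theta^+=\theta_i$. Variation of $T_i$ shows that its speed satisfies $\tilde v^2=v^2+2\chi'(T_i)\ge v^2$. Proposition~\ref{prop:reflect} gives $T_i>\tau$. Hence $\tilde v=v$, and all parts of that proposition apply. Let $p_i^\pm$ be the first and last points of $\gamma_i$ in $K_{k_i}$.

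Now vary $a=a_i$. We omit the index of $e_i,Q_i,\vartheta_i,\theta_i$, and write $\pi$ for the nearest point projection onto $Q$. Since $\partial_\theta W_v$ is constant along $X_\theta$,
\[
Y:=\partial_\theta W_v(y_{i+1},\theta)-\partial_\theta W_v(z_i,\theta)
=\partial_\theta W_v(p^-_{i+1},\theta)-\partial_\theta W_v(p_i^+,\theta).
\]
The critical point equation is
\begin{equation}\label{eq:a}
\sprod{Y}{D\vartheta(a)a'}=2M\sprod{a-\pi(a)}{a'}\qquad(a'\in e^\perp).
\end{equation}
As $|Y|\le v_1(2R+1)$, the choice of $M$ gives $\dist(a,Q)<\eta$. Therefore $\theta=(e+a)/|e+a|$ and $D\vartheta(a)a'=\Pi a'/|e+a|$, where $\Pi$ is the orthogonal projection onto $\theta^\perp$.

Write $p^-_{i+1}-p_i^+=s(e+b)$ with $b\in Q^0$ and $s\ge4r$. Then $Y=vs\,\Pi(b-a)+O(\delta v)$. Take $a'=b-a$ in \eqref{eq:a}. The right side is non-positive, because $b\in Q$. Thus $|\Pi(b-a)|^2\le O(\delta)|b-a|$. Since $|\Pi a'|\ge\sprod\theta e|a'|$ on $e^\perp$, we obtain $|b-a|=O(\delta)$. For small $\delta$ this gives $a\in Q$, and then \eqref{eq:a} yields
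\[
Y=0,\qquad \theta=\frac{p^-_{i+1}-p^+_i}{|p^-_{i+1}-p^+_i|}+O(\delta).
\]

Follow the integral curve of $X_\theta$ from $p_i^+$ until $\sprod\theta q=\sprod\theta{p^-_{i+1}}$. It stays within $O(\delta)$ of the segment $[p_i^+,p^-_{i+1}]$. By $Y=0$ and parts 2 and 3 of Lemma~\ref{lem:wave}, it ends at $p_{i+1}^-$. We call this curve the $i$-th link.

Along the link, $f_i$ increases strictly from a value at most $-2r$ to a value at least $2r$. Until it reaches $H_i$, the link coincides with the final arc of $\gamma_i$. So it passes through $z_i$ and never returns to $K_{k_i}$. Symmetrically, it passes through $y_{i+1}$ and meets $K_{k_{i+1}}$ only at its end. Its distance from all other $K_l$ is at least $4r-O(\delta)$. The link is therefore an orbit of the full field $B$. The same holds for the part of $\gamma_i$ between $p_i^-$ and $p_i^+$, which stays within $O(\delta)$ of $K_{k_i}$. The velocities agree at the points $p_i^\pm$, so these arcs and the links form a closed orbit.

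Let $t_i$ be the time at which the $i$-th link passes $z_i$. Before $t_i$ this link has distance at least $2r$ from $K_{k_{i+1}}$, and after $t_i$ it has distance at least $2r$ from $K_{k_i}$. Hence the orbit realizes $w$.

Its length is at most $\sum_i(vT_i+3R_0)\le G_v+CN$. If $A_0=0$, the points $p_i^+,z_i,y_{i+1},p_{i+1}^-$ lie on a line of direction $\theta_i$, and the link has length
\[
|z_i-p_i^+|+\sprod{\theta_i}{y_{i+1}-z_i}+|p^-_{i+1}-y_{i+1}| .
\]
The total length is then $\sum_i\big(vT_i+\sprod{\theta_i}{y_{i+1}-z_i}\big)$. This equals $G_v$, since $P(y_i)=P(z_i)=0$.
\end{proof}

\paragraph{The minimax value.}
Let $V:=\prod_i(e_i^\perp\times\bR)$. Take the families of Lemma~\ref{lem:test} for the speed $v_1$, one for each triple. Define $\varphi_0:V\to\mathcal M$ by sending $(a_i,s_i)_i$ to the point with the same $a_i$ and with
\[
x_i:=x\big(\theta_{i-1},\theta_i,\max(s_i,0)\big),\qquad
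T_i:=\frac{\len x_i+\beta\min(1,\exp s_i)}{v_1}.
\]
If $\mathcal C_i$ denotes the cost of $x_i$, then
\begin{equation}\label{eq:upper}
F_{v_1}\circ\varphi_0\le\sum_i\Big(\mathcal C_i+\tfrac12v_1\beta+\chi(T_i)-M\dist(a_i,Q_i)^2\Big).
\end{equation}
Each summand is bounded above. It tends to $-\infty$, uniformly in the other variables, when $|a_i|\to\infty$, when $s_i\to+\infty$ (through $\mathcal C_i$), and when $s_i\to-\infty$ (through $\chi$). By \eqref{eq:G}, $F_v\circ\varphi_0$ tends to $-\infty$ at infinity for every $v\in[v_0,v_1]$.

Let $\Gamma$ be the set of continuous maps $V\to\mathcal M$ which agree with $\varphi_0$ outside a compact set, and put
\[
c(v):=\inf_{\varphi\in\Gamma}\ \sup_V F_v\circ\varphi .
\]

\begin{lem}\label{lem:link}
We have $c(v)\ge-\big(\beta+2(R+2)v\big)N$ and $c(v_1)\le CN$. The function $c(v)+CNv$ is non-decreasing.
\end{lem}

\begin{proof}
The last two claims follow from \eqref{eq:upper} and \eqref{eq:G}. For the first, fix $a_i^*\in Q_i$ and $\varphi\in\Gamma$. Compose $\varphi$ with the map $\mathcal M\to V$ whose components are $\big(a_i-a_i^*,\,-\Phi_i(x_i)-\beta\big)$. On the boundary of a large cube in $V$ we have $\varphi=\varphi_0$. There $\Phi_i=0$ on the face where $s_i$ is minimal, and $\Phi_i<-\beta$ on the opposite face. So each coordinate of the composition has opposite signs on the corresponding pair of faces. By the Poincar\'e--Miranda theorem, the image of $\varphi$ contains a point with $a_i=a_i^*$ and $\Phi_i(x_i)=-\beta$ for all $i$.

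At this point $\norm{x_i'}_{L^2}\ge\beta/\norm{\mathcal A_i}_\infty$. The choice of $\kappa$ and \eqref{eq:chi} give $\norm{x_i'}^2_{L^2}/(2T_i)+\chi(T_i)\ge0$. Since $vP\pm W_v\ge-(R+2)v$, the lower bound follows.
\end{proof}

In particular $c$ is differentiable almost everywhere. We now run the monotonicity argument of \cite{St}, keeping track of the constant.

\begin{lem}\label{lem:struwe}
If $c$ is differentiable at $v\in(v_0,v_1)$, then $F_v$ has a critical point with $G_v\le c'(v)$.
\end{lem}

\begin{proof}
The word is fixed in this proof, and constants may depend on it. We claim that for every $\rho\in(0,1)$ there is a point of $\mathcal M$ with
\begin{equation}\label{eq:PS}
|F_v-c(v)|\le\rho,\qquad G_v\le c'(v)+\rho,\qquad\norm{\nabla F_v}<\rho .
\end{equation}
Suppose this fails for some $\rho$. By \eqref{eq:G}, the variables $T_i,y_i,z_i$ are bounded on the unit neighbourhood of a sublevel set of $G_v$, and so $\nabla G_v$ is bounded there. Choose $t^*>0$ such that $G_v\le c'(v)+\rho$ within distance $t^*$ of $\{G_v\le c'(v)+\rho/2\}$.

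For small $\eps>0$ take $\varphi\in\Gamma$ with $\sup F_{v+\eps}\circ\varphi\le c(v+\eps)+\eps^2$. By \eqref{eq:G}, $\sup F_v\circ\varphi\le c(v)+O(\eps)$. At the points of $\varphi(V)$ where $F_v\ge c(v)-\eps^2$, the same inequalities give
\[
G_v\le\frac{c(v+\eps)-c(v)}{\eps}+O(\eps)\le c'(v)+\frac\rho2 .
\]
Let $\zeta:\bR\to[0,1]$ be smooth, equal to $0$ below $c(v)-2$ and to $1$ above $c(v)-1$. Compose $\varphi$ with the time-$t^*$ map of the bounded, locally Lipschitz vector field
\[
-\zeta(F_v)\,\nabla F_v/\max(1,\norm{\nabla F_v}).
\]
The new map belongs to $\Gamma$, because $F_v\circ\varphi_0\to-\infty$ at infinity. So one of the flow lines ends at a point with $F_v\ge c(v)-\eps^2$. For small $\eps$, this whole flow line satisfies the first two conditions in \eqref{eq:PS}, and hence $\norm{\nabla F_v}\ge\rho$ along it. Then $F_v$ decreases by at least $t^*\rho^2$ along it, whereas it can decrease only by $O(\eps)$. This contradiction proves the claim.

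Take a sequence of points satisfying \eqref{eq:PS} with $\rho\to0$. By \eqref{eq:G}, the variables $T_i,y_i,z_i$ are bounded. The derivative in $a_i$ then shows that $a_i$ is bounded. The derivative in $\log T_i$ is
\[
-\frac{\norm{x_i'}^2_{L^2}}{2T_i}+\frac{v^2T_i}2+T_i\chi'(T_i),
\]
so $\norm{x_i'}_{L^2}^2/T_i$ is bounded by \eqref{eq:chi}. Thus $x_i$ is bounded in $H^1$, and all terms of $F_v$ other than the $\chi(T_i)$ are bounded. Since $F_v$ is bounded and $\chi\le0$, the $T_i$ are bounded away from zero.

Along a subsequence, $\log T_i$ and $a_i$ converge, and $x_i$ converges to some $\bar x_i$ uniformly and weakly in $H^1$. Evaluate $dF_v$ on the variation $\xi=x_i-\bar x_i$. The boundary terms tend to zero, and so does
\[
\int_0^1\big(\sprod{D\mathcal A_i(x_i)\xi}{x_i'}+\sprod{\mathcal A_i(x_i)}{\xi'}\big).
\]
Hence $\int_0^1\sprod{x_i'}{\xi'}\to0$, and the convergence is strong. The limit is the required critical point.
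\end{proof}

We can now finish the proof. By Lemmas~\ref{lem:crit} and~\ref{lem:struwe}, $\lambda_w(v)\le c'(v)+CN$ for almost every $v\in(v_0,v_1)$. Since $c(v)+CNv$ is non-decreasing, $\int_{v_0}^{v_1}c'\le c(v_1)-c(v_0)$. Lemma~\ref{lem:link} now gives part 1.

For part 2 we have $\lambda_w\le c'$ almost everywhere, and we use the families of Lemma~\ref{lem:test}.2. This requires $v_1$ to be small in terms of $\eps$ and the field, but not of $w$. Let $b_i\in K_{k_i}$ attain the minimum $\ell(w)$. For any unit vectors $\theta_i$,
\[
\sum_i\min_{q\in K_{k_i}}\sprod{\theta_{i-1}-\theta_i}q\le\sum_i\sprod{\theta_{i-1}-\theta_i}{b_i}=\sum_i\sprod{\theta_i}{b_{i+1}-b_i}\le\ell(w).
\]
Together with \eqref{eq:upper} and Lemma~\ref{lem:link}, this gives
\[
\int_{v_0}^{v_1}\lambda_w\,dv\le v_1\Big(\ell(w)+\big(2(d+1)\Delta+\eps\big)N\Big)+\Big(\tfrac12v_1\beta+\beta+2(R+2)v_0\Big)N .
\]
The function $\lambda_w$ does not depend on $\beta$ or $v_0$. Letting both tend to zero completes the proof of Theorem~\ref{thm:main}. \qed

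\section{Conclusion and further remarks}\label{sec:concl}

Three magnetic bumps in general position produce chaos in every dimension, at almost every energy below their Ma\~n\'e critical values. To get positive entropy we used one fact about the interior of a bump: it contains a loop of negative action. The bump may trap orbits, and no hyperbolicity or non-degeneracy is needed.

In the symmetric planar case, \cite{KSS} gives more in three respects, and each leaves a question for $d\ge3$.

First, our method may miss a null set of energies. It arises from the points where the minimax values, or their averages over words, have no finite derivative. We do not know whether exceptional energies really occur.

Second, we bound the time per visit only on average along an itinerary. This suffices for entropy, for all periodic itineraries, and for almost all itineraries with respect to a given invariant measure. It does not give a topological semi-conjugacy from a compact invariant set onto $S$.

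Third, two symmetric bumps are enough in the plane, because an orbit can circle a bump any number of times. Our coding does not record what happens during a visit, and with two bumps it has zero entropy. Whether two arbitrary bumps in $\bR^3$ force positive entropy remains open.

\begin{thebibliography}{AMMP}

\bibitem[Ab]{Ab} A.~Abbondandolo: Lectures on the free period Lagrangian action functional. \emph{J. Fixed Point Theory Appl.} \textbf{13} (2013), 397--430.

\bibitem[AMMP]{AMMP} A.~Abbondandolo, L.~Macarini, M.~Mazzucchelli, G.~P.~Paternain: Infinitely many periodic orbits of exact magnetic flows on surfaces for almost every subcritical energy level. \emph{J. Eur. Math. Soc.} \textbf{19} (2017), 551--579.

\bibitem[ABM]{ABM} V.~Assenza, G.~Benedetti, L.~Macarini: Periodic magnetic geodesics with every low energy: existence and localization. arXiv:2609.21931.

\bibitem[BBD]{BBD} A.~Boscaggin, A.~Bottois, W.~Dambrosio: The spatial $N$-centre problem: scattering at positive energies. arXiv:1710.00522.

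\bibitem[Ch]{Ch} M.~Chaperon: Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens. \emph{C. R. Acad. Sci. Paris} \textbf{298} (1984), 293--296.

\bibitem[Co]{Co} G.~Contreras: The Palais--Smale condition on contact type energy levels for convex Lagrangian systems. \emph{Calc. Var. Partial Differential Equations} \textbf{27} (2006), 321--395.

\bibitem[Ep]{Ep} J.~Epstein: Topological entropy of left-invariant magnetic flows on 2-step nilmanifolds. arXiv:1512.02612.

\bibitem[Ik]{Ik} M.~Ikawa: Decay of solutions of the wave equation in the exterior of several convex bodies. \emph{Ann. Inst. Fourier} \textbf{38} (1988), 113--146.

\bibitem[Kn]{Kn} A.~Knauf: Qualitative aspects of classical potential scattering. \emph{Regul. Chaotic Dyn.} \textbf{4} (1999), no.~1.

\bibitem[KK]{KK} A.~Knauf, M.~Krapf: The non-trapping degree of scattering. \emph{Nonlinearity} \textbf{21} (2008), 2023--2041.

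\bibitem[KSS]{KSS} A.~Knauf, F.~Schulz, K.~F.~Siburg: Positive topological entropy for multi-bump magnetic fields. \emph{Nonlinearity} \textbf{26} (2013), 727--743.

\bibitem[KS]{KS} A.~Knauf, M.~Seri: Symbolic dynamics of magnetic bumps. arXiv:1612.03670.

\bibitem[LP]{LP} A.~Luque, D.~Peralta-Salas: Arnold diffusion of charged particles in ABC magnetic fields. arXiv:1509.04141.

\bibitem[Mi]{Mi} J.~A.~G.~Miranda: Positive topological entropy for magnetic flows on surfaces. arXiv:math/0606740.

\bibitem[Mo]{Mo} T.~Morita: The symbolic representation of billiards without boundary condition. \emph{Trans. Amer. Math. Soc.} \textbf{325} (1991), 819--828.

\bibitem[RRT]{RRT} A.~Rapoport, V.~Rom-Kedar, D.~Turaev: Approximating multi-dimensional Hamiltonian flows by billiards. \emph{Comm. Math. Phys.} \textbf{272} (2007), 567--600.

\bibitem[Sch]{Sch} F.~Schulz: \emph{Symbolic dynamics and scattering theory for localized magnetic fields.} Dissertation, TU Dortmund, 2013.

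\bibitem[S\'e]{Se} \'E.~S\'er\'e: Looking for the Bernoulli shift. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{10} (1993), 561--590.

\bibitem[Si]{Si} K.~Sigmund: On dynamical systems with the specification property. \emph{Trans. Amer. Math. Soc.} \textbf{190} (1974), 285--299.

\bibitem[St]{St} M.~Struwe: Existence of periodic solutions of Hamiltonian systems on almost every energy surface. \emph{Bol. Soc. Brasil. Mat.} \textbf{20} (1990), 49--58.

\bibitem[Ta]{Ta} I.~A.~Taimanov: The principle of throwing out cycles in Morse--Novikov theory. \emph{Soviet Math. Dokl.} \textbf{27} (1983), 43--46.

\end{thebibliography}

\end{document}
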